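\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{times}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\hfill\mbox{ $\Box$}\\}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\wet}{\operatorname{wet}}
\newcommand{\inn}{\operatorname{int}}
\title{Random points in convex position in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_n(K)$ be the probability that $n$ uniform random points of a $d$-dimensional convex body $K$ are in convex position, and let $M_n(K)$ be the size of their largest subset in convex position. For the simplex and the cube, we determine $p_n^{1/n}$ and $M_n/n$ asymptotically as $d\to\infty$, whenever $\log n=o(d^{3/2})$. Both quantities fall from $1$ to $0$ at $n\approx d^{d/4}$ along a Gaussian profile, and past this threshold there is a limit shape. No convex body has an earlier threshold, and in this range the simplex minimizes $p_n^{1/n}$ up to an absolute factor. The upper bounds come from a sharp estimate for the wet parts of convex sets with respect to a product measure.
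\end{abstract}

\section{Introduction}

Choose $n$ independent, uniformly distributed points in a convex body $K\subset\R^d$, and let $K_{(n)}$ be their convex hull. For fixed $d$ and large $n$, few of the points are vertices of $K_{(n)}$. By theorems of Sch\"utt \cite{Sch} and, in weighted form, of B\"or\"oczky, Fodor and Hug \cite{BFH}, the expected number of vertices divided by $n^{(d-1)/(d+1)}$ tends to a multiple of the affine surface area of $K$, with no assumption on the boundary. The question from which the subject grew, Sylvester's four-point problem, concerns the opposite event. It asks for the probability $p_n(K)$ that all points are vertices, and for the bodies which make this probability extremal.

For $d=2$ and $n=4$, Blaschke identified triangles and ellipses as the extremal bodies. Valtr \cite{Val} computed $p_n$ for triangles and asked whether the same bodies are extremal for every $n$. B\'ar\'any \cite{Bar99} determined the limit of $n^2p_n(K)^{1/n}$ in the plane, together with a limit shape. He also proved in \cite{Bar01} that $p_n(K)^{1/n}$ has the order $n^{-2/(d-1)}$ in each fixed dimension, with constants depending on $d$; see the survey \cite{Bar02}. Irlbeck and Kabluchko \cite{IK} have recently shown that ellipsoids maximize $p_n$ for all $n$ and $d$, and they report on two proposed proofs of B\'ar\'any's conjectured limit formula in fixed dimension. The corresponding lower bound, with the simplex as the expected extremal body, has not been established in general.

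Earlier work in growing dimension deals mainly with the sample size at which the first interior points appear, or at which the hull fills the body. B\'ar\'any and F\"uredi \cite{BF} showed that a sample from the ball stops being in convex position at about $2^{d/2}$ points; related results are known as stochastic separation theorems \cite{GT}. In the cube and in the simplex, exponentially many points fill almost the whole volume, by theorems of Dyer, F\"uredi and McDiarmid \cite{DFM} and of Frieze, Pegden and Tkocz \cite{FPT}. From then on, almost no sample point is a vertex.

In this article we show that convex position nevertheless survives much longer, and we find where it ends. In every convex body, as long as $n^{1/d}=o(d^{1/4})$, one can delete $o(n)$ points so that the remaining ones are in convex position. For the simplex and the cube this is best possible. For these two bodies we obtain the exact asymptotics of $p_n^{1/n}$, a law of large numbers for the largest subset in convex position, and a limit shape. It follows that the simplex solves Sylvester's minimum problem up to a factor $C^n$, with an absolute constant $C$, for all $n\le\exp(d^{4/3})$. We do not prove that it is the exact minimizer, and our upper bounds do not cover the limit $n\to\infty$ in fixed dimension.

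The lower bounds use points in a thin shell. This idea is familiar from Elkin's progression-free sets \cite{Elk}, and Giladi, Huang, Sch\"utt and Werner \cite{GHSW} used thin shells to find convex subsets of large affine surface area. The main work lies in the matching upper bound, which has to apply to all convex subsets of the body at once.

\section{The setting and the main results}\label{sec2}

Throughout, $d\ge2$, $V$ is volume, $[X]$ is the convex hull of $X$, and $x_1,\dots,x_n$ are independent uniform points of a convex body $K\subset\R^d$. A finite set is in convex position if none of its points lies in the convex hull of the others. Let $p_n(K)$ be the probability that the sample is in convex position, and let $M_n(K)$ be the largest cardinality of a subset of the sample in convex position. All results are expressed through the parameter
$$
\lambda=\lambda(n,d):=\sqrt d\;n^{-\frac2{d-1}} .
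$$

\begin{theo}\label{allbodies}
There are absolute constants $c,C>0$ such that, for all $d$, all $n$ and every convex body $K\subset\R^d$,
$$
\min\left\{p_n(K)^{1/n},\ \frac{\E M_n(K)}n\right\}\ \ge\ \max\left\{c\min\{1,\lambda\},\ 1-\frac{C}{\lambda^2}\right\}.
$$
\end{theo}

We treat the cube and the simplex together, by means of the following dictionary.
\begin{center}
\begin{tabular}{l|c|c|c}
$K$ & $N$ & $I$ & $\beta$\\ \hline
$W^d:=[0,1]^d$ & $d$ & $(0,1)$ & $0$\\
$T^d:=\{y\in[0,\infty)^{d+1}:\sum_i y_i=1\}$ & $d+1$ & $(0,\infty)$ & $1$
\end{tabular}
\end{center}
Let $\nu$ be the probability measure on $I$ with density $\varrho(s)=e^{-\beta s}$, and let $\mu:=\nu^{\otimes N}$. For $B\subset W^d$ put $\widehat B:=B\cap I^N$, and for $B\subset T^d$ let $\widehat B$ be the intersection of $I^N$ with the cone spanned by $B$. In both cases, $\mu(\widehat B)=V(B)/V(K)$ for Borel sets $B$.

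Our constants come from a problem in one variable. We define
\begin{equation}\label{kappa}
\kappa:=\sup_\phi\frac{\exp\int_I\log\phi''\,d\nu}{\sqrt{\Var_\nu\phi}},
\qquad c_K:=\frac{e^{2\beta}\kappa}{8\pi e}.
\end{equation}
Here $\phi$ runs through the nonconstant convex functions in $L^2(\nu)$, and $\phi''$ is the second derivative, which exists almost everywhere. The constant $c_K$ does not depend on $d$. We write $c_T$ and $c_W$ for its two values, and we shall see in Section \ref{sec6} that
\begin{equation}\label{numbers}
0.47<c_T<0.54,\qquad 0.65<c_W<0.72 .
\end{equation}
Finally, let $\Theta(s):=(2\pi)^{-1/2}\int_{-s}^se^{-r^2/2}\,dr$. This function is concave on $[0,\infty)$.

\begin{theo}\label{main}
Let $K=T^d$ or $K=W^d$, and let $n=n(d)$ satisfy $\log n=o(d^{3/2})$. Then, as $d\to\infty$,
$$
\frac{p_n(K)^{1/n}}{\Theta(c_K\lambda)}\to1
\qquad\text{and}\qquad
\E\left|\frac{M_n(K)}{n\,\Theta(c_K\lambda)}-1\right|\to0 .
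$$
\end{theo}

For instance, among $(\gamma d)^{d/4}$ random points of the simplex, the largest subset in convex position contains asymptotically the proportion $\Theta(c_T/\sqrt\gamma)$ of the points.

\begin{coro}\label{threshold}
\begin{enumerate}
\item[(i)] If $n^{4/d}/d\to0$ as $d\to\infty$, then $\E M_n(K)/n\to1$ uniformly over all convex bodies $K\subset\R^d$. If $n^{4/d}/d\to\infty$, then $\E M_n(K)/n\to0$ for $K=T^d$ and $K=W^d$.
\item[(ii)] There is an absolute constant $c>0$ such that $p_n(K)\ge c^n\,p_n(T^d)$ for every convex body $K\subset\R^d$ and all $n\le\exp(d^{4/3})$.
\end{enumerate}
\end{coro}

Up to a positive factor, the supremum in \eqref{kappa} is attained by exactly one convex function $\phi_*$ with $\int\phi_*\,d\nu=0$ (Proposition \ref{duality}). It defines the convex set
$$
O_N:=\Big\{y\in I^N:\ \sum_{i=1}^N\phi_*(y_i)\le0\Big\},
$$
whose measure tends to $1/2$ by the central limit theorem. Past the threshold, this set is the limit shape.

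\begin{theo}\label{shape}
In the situation of Theorem \ref{main}, suppose that $\lambda\to0$. Let $P$ be either $K_{(n)}$, conditioned on the sample being in convex position, or the convex hull of a largest subset in convex position of the unconditioned sample. Then $\mu(\widehat P\,\triangle\,O_N)\to0$ in probability. In particular, $V(P)/V(K)\to1/2$ in probability.
\end{theo}

The upper bounds in Theorem \ref{main}, as well as Theorem \ref{shape}, rest on a deterministic estimate which we describe next.

\section{Wet parts of convex sets in product spaces}\label{sec3}

Following B\'ar\'any and Larman \cite{BL}, we define the wet part $\wet(L,\delta)$ of a convex set $L\subset I^N$ as the set of all $x\in L$ which lie in some closed halfspace $H$ with $\mu(L\cap H)\le\delta$.

\begin{theo}\label{wet}
Let $\delta=\delta(N)$ satisfy $N^{-1}\log(1/\delta)\to\infty$ and $\log(1/\delta)=o(N^{3/2})$, and put $\xi_N:=c_K\sqrt N\,\delta^{2/N}$.
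\begin{enumerate}
\item[(i)] Uniformly over all convex sets $L\subset I^N$,
$$
\mu(\wet(L,\delta))\le(1+o(1))\,\Theta(\xi_N).
$$
\item[(ii)] If $\xi_N\to0$ and $\alpha\in(0,1/2)$ is fixed, then for convex sets with $\mu(L\,\triangle\,O_N)\ge\alpha$ the factor $1+o(1)$ can be replaced by $1-\alpha^2+o(1)$.
\end{enumerate}
\end{theo}

The proof uses a dual description of $\kappa$. Let $\mathcal U$ be the set of positive $C^\infty$ functions $u$ on $I$ which, near each finite endpoint, are a constant multiple of the squared distance to that endpoint, and which are constant near $\infty$ if $I=(0,\infty)$. We put
$$
g_u:=(u\varrho)''/\varrho .
$$
For $u\in\mathcal U$, this function is bounded and $\int g_u\,d\nu=0$. The norm of $L^2(\nu)$ is denoted by $\|\cdot\|_2$.

\begin{prop}\label{duality}
We have $0<\kappa<\infty$. The supremum in \eqref{kappa} is attained by a unique convex function $\phi_*$ with $\int\phi_*\,d\nu=0$ and $\|\phi_*\|_2=\kappa$. Moreover, $\phi_*$ is the limit in $L^2(\nu)$ of functions $g_u$ with $u\in\mathcal U$ and $\int\log u\,d\nu=0$.
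\end{prop}

From now on, $\phi_*$ is normalized in this way. Proposition \ref{duality} is proved in Section \ref{sec6}.

Here is the plan for Theorem \ref{wet}. Given $u$, we ask how expensive it is to write a point $x\in L$ as the barycenter of a measure on $L$ whose $i$th coordinate has variance about $t\,u(x_i)$. This defines a function $J_t(x)$. For very small $t$, almost every point of $L$ is cheap (Lemma \ref{start}). At a suitable later time, no typical cheap point is wet (Lemma \ref{dry}). It therefore suffices to bound the speed at which the set of cheap points shrinks. A Jacobian estimate (Lemma \ref{jacobian}) shows that, up to a bounded error, this speed is at most the integral of $-\frac12\sum_i g_u(x_i)$ over the set. The central limit theorem turns this into a differential inequality, whose solution is the Gaussian profile.

The measures that we use are the log-affine perturbations known from Eldan's stochastic localization \cite{Eld}. Lemma \ref{jacobian} is in the spirit of the Alexandrov--Bakelman--Pucci method, and of Nazarov's use of the normal map in \cite{Naz}.

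\section{Proof of Theorem \ref{wet}}\label{sec4}

We need four facts about a log-concave probability measure $\eta$ on $\R^N$ with density $h$.
\begin{enumerate}
\item[(F1)] Every closed halfspace containing the barycenter has measure at least $1/e$ (Gr\"unbaum's inequality, see \cite{BGVV}).
\item[(F2)] Every affine function $z$ of mean zero satisfies $\int|z|^3d\eta\le C(\int z^2d\eta)^{3/2}$ with an absolute constant $C$ (see \cite{BGVV}).
\item[(F3)] $\Var_\eta(\log h)\le N$ (Nguyen and Wang, see \cite[Theorem 2.3]{FMW}).
\item[(F4)] If $h=e^{-F}$ on its convex support and $\nabla^2F>0$, then $\Var_\eta\psi\le\int\langle(\nabla^2F)^{-1}\nabla\psi,\nabla\psi\rangle\,d\eta$ for smooth $\psi$ (Brascamp and Lieb \cite{BrL}).
\end{enumerate}

Fix $\eps\in(0,1)$ and $u\in\mathcal U$ with $\int\log u\,d\nu=0$, and let $\sigma:=\|g_u\|_2$. In this section, $\gamma_0,\gamma_1,\dots$ are positive constants depending only on $u$. We assume that $N$ is large in terms of $u$, $\eps$ and the sequence $\delta$. All error terms are uniform in $L$. We define $t_1$, $t_0$ and $\ell$ by
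\begin{equation}\label{times}
(2\pi e\,t_1)^{N/2}=2\delta\,e^{(\beta+9\sqrt\eps)N},\qquad t_0:=t_1^2N^{-6},\qquad \ell:=\log(1/t_0).
\end{equation}
By assumption, $t_1\to0$ and $\ell=o(\sqrt N)$. The variable $t$ always lies in $[t_0,t_1]$.

If $L'\subset L$ is convex, then $L'\cap\wet(L,\delta)\subset\wet(L',\delta)$. Approximating from inside, we may therefore assume that $L$ is a convex body contained in $I^N$.

Let $b:=(u\varrho)'/\varrho=u'-\beta u$. The functions $u$, $b$, $b'$ are bounded, and $|u'|\le2\gamma_0\sqrt u$. Thus $\sqrt u$ is $\gamma_0$-Lipschitz. Choose $f$ with $f''=1/u$. Then $f'$ is a diffeomorphism of $I$ onto $\R$. We put
$$
\Phi(x):=\sum_{i=1}^Nf(x_i),\qquad D(y,x):=\Phi(y)-\Phi(x)-\langle\nabla\Phi(x),y-x\rangle\ge0,
$$
where, in this section, $x_i$ is the $i$th coordinate of $x\in I^N$. With $z_i:=(y_i-x_i)/\sqrt{u(x_i)}$, Taylor's formula and the Lipschitz bound give
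\begin{equation}\label{taylor}
D(y,x)\ge\frac12\sum_i\frac{z_i^2}{(1+\gamma_0|z_i|)^2}\ge\sum_i\left(\frac{z_i^2}2-\gamma_0|z_i|^3\right).
\end{equation}
In the same way, $D(y,x)\le\frac12\sum_iz_i^2(1-\gamma_0|z_i|)^{-2}$ if all $|z_i|<1/\gamma_0$.

Consider the function
$$
\Lambda_t(p):=t\log\int_L\exp\left(\frac{\langle p,y\rangle-\Phi(y)}t\right)\mu(dy),\qquad p\in\R^N.
$$
As for any exponential family, $\nabla\Lambda_t$ is a diffeomorphism of $\R^N$ onto $\inn L$. The Legendre transform $\Psi_t$ of $\Lambda_t$ is strictly convex on $\inn L$, and it is smooth in $(t,x)$. For $x\in\inn L$, let $\eta_{t,x}$ be the probability measure on $L$ whose density with respect to $\mu$ is proportional to the integrand above with $p=\nabla\Psi_t(x)$. It is log-concave and has barycenter $x$. Writing $\Ent$ for the relative entropy with respect to $\mu$, we have by the Gibbs variational principle
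\begin{equation}\label{gibbs}
J_t(x):=\frac{\Psi_t(x)-\Phi(x)}t=\min_\eta\left\{\frac1t\int D(y,x)\,\eta(dy)+\Ent(\eta)\right\}.
\end{equation}
The minimum extends over the probability measures on $L$ with barycenter $x$, and it is attained by $\eta_{t,x}$. We abbreviate
$$
\overline D:=\int D(y,x)\,\eta_{t,x}(dy),\qquad U:=\operatorname{diag}(u(x_i)),\qquad A:=t^{-1}U^{-1/2}\operatorname{Cov}(\eta_{t,x})\,U^{-1/2}.
$$
Differentiation yields
\begin{equation}\label{derivs}
\partial_tJ_t=-\overline D/t^2,\qquad\nabla^2\Phi=U^{-1},\qquad\nabla^2\Psi_t=U^{-1/2}A^{-1}U^{-1/2}.
\end{equation}
By (F1), every closed halfspace $H\ni x$ satisfies $J_t(x)\ge\Ent(\eta_{t,x})\ge-e^{-1}\log\mu(L\cap H)-\log2$. Hence $J_t(x)\to\infty$ as $x$ approaches $\partial L$, uniformly in $t$.

\begin{lemma}\label{moments}
We have $\overline D\ge\frac t2\tr A-\gamma_1Nt^{3/2}$, and the variance of $\sum_iy_i$ under $\eta_{t,x}$ is at most $N$.
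\end{lemma}

\proof All moments are taken under $\eta_{t,x}$. By (F4),
$$
\Var y_i\le t\,\E\,u(y_i)\le2t\left(u(x_i)+\gamma_0^2\Var y_i\right).
$$
Since $t$ is small, $\E z_i^2\le4t$. The first claim now follows from \eqref{taylor} and (F2), because $\sum_i\E z_i^2=t\tr A$. Again by (F4), $\Var\sum_iy_i\le tN\sup u\le N$.
\proofbox

Next we introduce
$$
R(x):=\sum_{i=1}^N\left(\beta x_i-\tfrac12\log u(x_i)\right),\qquad r_t:=\beta N-\frac N2\log(2\pi t),
$$
and the set $\mathcal T:=\{x\in I^N:|R(x)-\beta N|\le\eps N\}$ of typical points. Under $\mu$, the summands of $R$ are independent, have mean $\beta$, and have a finite exponential moment. Thus $\mu(I^N\setminus\mathcal T)$ is exponentially small in $N$, and in particular it is $o(t_1)$.

\begin{lemma}\label{dry}
If $x\in\mathcal T\cap\inn L$ and $J_{t_1}(x)\le r_{t_1}+4\eps N$, then $x\notin\wet(L,\delta)$.
\end{lemma}

\proof Let $t=t_1$, $\eta=\eta_{t,x}$ and $a:=\tr A/N$. Among measures with given coordinate variances, a Gaussian measure has the largest entropy. Together with the inequality of the arithmetic and geometric means, this gives
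$$
\Ent(\eta)\ge R(x)-\frac N2\log(2\pi e\,t)-\frac N2\log a .
$$
By Lemma \ref{moments}, $\overline D/t\ge Na/2-\eps N$. Adding the two estimates, we get
$$
J_t(x)\ge r_t+\frac N2(a-1-\log a)-2\eps N .
$$
Therefore $a-1-\log a\le12\eps$, which implies $a\ge1-5\sqrt\eps$. It follows that
$$
\Ent(\eta)=J_t(x)-\overline D/t\le r_t-\frac N2+8\sqrt\eps\,N .
$$
By (F3) and Lemma \ref{moments}, the standard deviation of $\log(d\eta/d\mu)$ under $\eta$ is at most $2\sqrt N$. So this function exceeds $\Ent(\eta)+8\sqrt N$ with $\eta$-probability at most $1/16$. If $H\ni x$ is a closed halfspace, then (F1) and \eqref{times} yield
$$
\mu(L\cap H)\ge\left(\frac1e-\frac1{16}\right)e^{-\Ent(\eta)-8\sqrt N}\ge\frac14\,e^{-8\sqrt N}\cdot2\delta\,e^{\sqrt\eps N}>\delta .
$$
\proofbox

We now modify $J_t$ by a function of $t$ alone, and set
$$
G_t:=J_t-r_t-2\gamma_1N\sqrt t-\frac\ell2\log\frac t{t_0}.
$$
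Since $t_1\to0$ and $\ell^2=o(N)$, we have $J_t-r_t-\eps N\le G_t\le J_t-r_t$. By \eqref{derivs} and Lemma \ref{moments},
\begin{equation}\label{timeder}
\partial_tG_t\le\frac{N-\tr A-\ell}{2t}.
\end{equation}
Let $\chi$ be a smooth nonincreasing function with $\chi=1$ on $(-\infty,2\eps N]$, $\chi=0$ on $[3\eps N,\infty)$, and $|\chi'|\le1$. We define $\chi_t:=\chi(G_t)$ on $\inn L$ and $\chi_t:=0$ elsewhere. These smooth functions are supported in a fixed compact subset of $\inn L$. With $m(t):=\int\chi_t\,d\mu$, Lemma \ref{dry} shows that
\begin{equation}\label{wetm}
\mu(\wet(L,\delta))\le\mu(L)-m(t_1)+o(t_1).
\end{equation}

\begin{lemma}\label{start}
$\mu(L)-m(t_0)=o(t_1)$.
\end{lemma}

\proof Choose $M$ such that $-\log\Theta(M)\le\eps/2$, and put $\rho:=M\sqrt{t_0\sup u}$. Suppose that $x\in\mathcal T$ and $x+[-\rho,\rho]^N\subset L$. In \eqref{gibbs} we use the law of the vector with coordinates $x_i+\sqrt{t_0u(x_i)}\,\zeta_i$, where the $\zeta_i$ are independent standard normal variables conditioned on $[-M,M]$. The upper bound for $D$ stated after \eqref{taylor} gives
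$$
J_{t_0}(x)\le R(x)-\frac N2\log(2\pi t_0)-N\log\Theta(M)+o(N)\le r_{t_0}+2\eps N .
$$
Hence $\chi_{t_0}(x)=1$.

The cube $x+[-\rho,\rho]^N$ lies in $L$ as soon as the $2N$ points $x\pm N\rho e_i$ do. On each line parallel to $e_i$, the points $x\in L$ for which one of $x\pm N\rho e_i$ is outside $L$ form a set of length at most $2N\rho$. As $\varrho\le1$, the exceptional part of $L$ has measure at most $2N^2\rho=o(t_1)$.
\proofbox

The next lemma is the central step. Let $\mathbf b(x):=(b(x_1),\dots,b(x_N))$, and define on $\inn L$
$$
q:=\nabla\Psi_t-\nabla\Phi=t\nabla G_t,\qquad Z:=N-\tr A+\langle\mathbf b,q\rangle .
$$

\begin{lemma}\label{jacobian}
$\displaystyle\int_L|\chi'(G_t)|\,(Z-\ell)_+\,d\mu\le\gamma_2\,t$.
\end{lemma}

\proof Let $\varrho_N$ be the density of $\mu$, and let $\omega$ be the density on $\R^N$ of the image of $\mu$ under $\nabla\Phi$. Then $\omega(\nabla\Phi(x))=\varrho_N(x)\det U$. In the variables $p_i=f'(x_i)$, the function $\log\omega$ is a sum of functions of one variable, with first derivatives $b(x_i)$ and second derivatives $u(x_i)b'(x_i)$. Moreover, $u(x_i)^{-1/2}$ is a $\gamma_0$-Lipschitz function of $p_i$. Hence $u(x_i)$ grows by a factor of at most $4$ when $p_i$ changes by at most $\gamma_3u(x_i)^{-1/2}$, where $\gamma_3:=1/(2\gamma_0)$. Put $s:=\langle Uq,q\rangle^{1/2}$. By Taylor's formula,
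\begin{equation}\label{omega}
\omega(\nabla\Phi+\theta q)\ge\gamma_4\,\varrho_N\det U\;e^{\theta\langle\mathbf b,q\rangle}\qquad\text{if }\theta\ge0\text{ and }\theta s\le\gamma_3 .
\end{equation}

We first consider the set $\{s\le\gamma_3\}$. The map $\nabla\Psi_t$ is injective, and $\log\det A^{-1}\ge N-\tr A$. Thus \eqref{derivs} and \eqref{omega} with $\theta=1$ give
$$
1\ge\int_{\{s\le\gamma_3\}}\omega(\nabla\Psi_t)\det\nabla^2\Psi_t\,dx\ge\gamma_4\int_{\{s\le\gamma_3\}}e^Z\,d\mu .
$$
Since $(Z-\ell)_+\le e^{Z-\ell}=t_0e^Z$, this set contributes at most $t/\gamma_4$ to the integral in the lemma.

For the remaining points, fix a level $v\in\R$ and let $\Sigma_v:=\{G_t=v,\ s>\gamma_3\}$. This is a smooth hypersurface with normal $q$, on which $\Psi_t-\Phi$ has a constant value $k$. For $x\in\Sigma_v$ and $0<\theta<\gamma_3/s(x)<1$, the vector
$$
F(x,\theta):=\nabla\Phi(x)+\theta q(x)=(1-\theta)\nabla\Phi(x)+\theta\nabla\Psi_t(x)
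$$
is a subgradient at $x$ of the strictly convex function $\max\{\Phi,\Psi_t-k\}$. So $F(x,\theta)$ determines $x$, and then also $\theta$. In other words, $F$ is injective.

To compute its Jacobian, let $B:=(1-\theta)\mathrm{Id}+\theta A^{-1}$ and $w:=U^{1/2}q/s$. For a positive definite matrix $S$ and a unit vector $a$, the restriction $S|a^\perp$ of the quadratic form $S$ to $a^\perp$ has determinant $\langle S^{-1}a,a\rangle\det S$. Applying this twice, we find that the Jacobian of $F$ is
$$
\|q\|\det\big((U^{-1/2}BU^{-1/2})|q^\perp\big)=\frac{s^2}{\|q\|\det U}\,\det(B|w^\perp).
$$
By the concavity of $\log\det$, and since $\det A\le\langle Aw,w\rangle\det(A|w^\perp)$,
$$
\log\det(B|w^\perp)\ge\theta\log\det(A^{-1}|w^\perp)\ge-\theta\log\det(A|w^\perp)\ge\theta\,(N-1-\tr A).
$$
The area formula, \eqref{omega} and the inequality $e^y\ge y_+$ now yield
$$
1\ge\gamma_4\int_{\Sigma_v}\frac{s^2}{\|q\|}\int_0^{\gamma_3/s}e^{\theta(Z-1)}\,d\theta\;\varrho_N\,d\mathcal H^{N-1}
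\ge\frac{\gamma_4\gamma_3^2}2\int_{\Sigma_v}\frac{(Z-1)_+}{t\,\|\nabla G_t\|}\,\varrho_N\,d\mathcal H^{N-1}.
$$
We multiply by $|\chi'(v)|$ and integrate over $v$. Since $\int|\chi'|=1$ and $\ell\ge1$, the coarea formula shows that the set $\{s>\gamma_3\}$ contributes at most $2t/(\gamma_4\gamma_3^2)$.
\proofbox

\noindent{\it Proof of Theorem \ref{wet}: } Let $\Gamma(x):=\sum_ig_u(x_i)$. As $(b\varrho)'=g_u\varrho$, integration by parts gives
$$
\int_L|\chi'(G_t)|\,\langle\mathbf b,\nabla G_t\rangle\,d\mu=-\int\langle\mathbf b,\nabla\chi_t\rangle\,d\mu=\int\chi_t\,\Gamma\,d\mu .
$$
We have $-m'(t)=\int_L|\chi'(G_t)|\,\partial_tG_t\,d\mu$. Hence \eqref{timeder} and Lemma \ref{jacobian} imply
\begin{equation}\label{speed}
-m'(t)\le\frac{\gamma_2}2-\frac12\int\chi_t\,\Gamma\,d\mu .
\end{equation}

Let $\mathcal I(y)$ be the value of the standard normal density at the $y$-quantile. By the central limit theorem, the quantile function of $\Gamma/(\sigma\sqrt N)$ converges in $L^1(0,1)$ to the normal one. Since $0\le\chi_t\le1$, it follows that
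\begin{equation}\label{ode}
-m'(t)\le\frac{\sigma\sqrt N}2\left(\mathcal I(m(t))+\epsilon_N\right),
\end{equation}
where $0<\epsilon_N\to0$. Suppose that $\Delta:=m(t_0)-m(t_1)$ is positive. By \eqref{ode}, the integral of $1/(\mathcal I+\epsilon_N)$ over $[m(t_1),m(t_0)]$ is at most $\sigma\sqrt Nt_1/2$. The function $\mathcal I$ is concave and symmetric about $1/2$. So the same bound holds for the interval of length $(1-\eps)\Delta$ centered at $1/2$. On this interval, $\mathcal I\ge\mathcal I(\eps/2)$, and the integral of $1/\mathcal I$ equals $2\Theta^{-1}((1-\eps)\Delta)$. Therefore
$$
(1-\eps)\Delta\le\Theta\left((1+o(1))\,\sigma\sqrt Nt_1/4\right).
$$
By \eqref{times},
\begin{equation}\label{t1xi}
\frac{\kappa\sqrt Nt_1}4=(1+o(1))\,e^{18\sqrt\eps}\,\xi_N ,
\end{equation}
and in particular $t_1=O(\Theta(\xi_N))$. Proposition \ref{duality} allows us to take $\sigma$ arbitrarily close to $\kappa$, and $\eps$ is arbitrary. Thus (i) follows from \eqref{wetm}, Lemma \ref{start} and the concavity of $\Theta$.

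Now let $\xi_N\to0$. By \eqref{ode} and Lemma \ref{start}, $\int(\mathbf 1_L-\chi_t)\,d\mu=o(1)$ uniformly in $t$. Put $\Gamma_*(x):=\sum_i\phi_*(x_i)$. The Cauchy--Schwarz inequality gives
$$
-\int\chi_t\,\Gamma\,d\mu\le-\int_{O_N}\Gamma_*\,d\mu-\int_{L\triangle O_N}|\Gamma_*|\,d\mu+\sqrt N\left(\|g_u-\phi_*\|_2+o(1)\right).
$$
By the central limit theorem, the first term on the right is $(1+o(1))\kappa\sqrt{N/(2\pi)}$. The absolute value of a standard normal variable has density at most $\sqrt{2/\pi}$. Hence, if $\mu(L\triangle O_N)\ge\alpha$, the second integral is at least $(\frac\pi2\alpha^2-o(1))\kappa\sqrt{N/(2\pi)}$. We insert this into \eqref{speed} and integrate over $[t_0,t_1]$. Since $\Theta(s)\sim2s/\sqrt{2\pi}$ as $s\to0$, assertion (ii) follows from \eqref{wetm}, Lemma \ref{start} and \eqref{t1xi}, on letting $\eps\to0$ and $g_u\to\phi_*$.
\proofbox

\section{Shells, containers and the proofs of the main theorems}\label{sec5}

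In this section, $\PP_K$ is the uniform probability measure on $K$. All lower bounds are obtained from the following lemma.

\begin{lemma}\label{shell}
Let $S\subset K$ be a Borel set with $\PP_K(S)=w>0$. Suppose that to each $x\in S$ a closed halfspace $H_x\ni x$ is assigned, in a measurable way, such that $\PP_K(S\cap H_x)\le\delta$. Then $p_n(K)^{1/n}$ and $\E M_n(K)/n$ are both at least $w(1-3\sqrt{n\delta/w})$.
\end{lemma}

\proof Put $a:=\sqrt{n\delta/w}$; we may assume that $0<a<1/3$. The sample points $x_i\in S$ for which $H_{x_i}$ contains no other sample point of $S$ are in convex position. Hence $\E M_n\ge nw(1-n\delta)\ge nw(1-a^2)$.

Let $S'$ be the set of all $y\in S$ with $\PP_K(\{x\in S:y\in H_x\})\le\delta/a$. By Fubini's theorem and Markov's inequality, $\PP_K(S')\ge(1-a)w$. Given fewer than $n$ points $x_i\in S'$, the points $y\in S'$ with $y\notin H_{x_i}$ and $x_i\notin H_y$ for all $i$ have probability at least
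$$
(1-a)w-n\delta(1+1/a)=w(1-2a-a^2)\ge w(1-3a).
$$
Choosing the $n$ points one after another, we obtain the bound for $p_n$.
\proofbox

\noindent{\it Proof of Theorem \ref{allbodies}: } By affine invariance, we may assume that $\PP_K$ has barycenter $o$ and that its covariance matrix is the identity. The slicing theorem \cite{KL1} and the thin-shell theorem \cite[Theorem 1.1]{KL2} of Klartag and Lehec state that
$$
V(K)^{-1}\le C_1^d\qquad\text{and}\qquad\Var\|x_1\|^2\le C_1d .
$$
Here and below, $C_i$ and $c_i$ are positive absolute constants. The unit ball of $\R^k$ has volume at most $(2\pi e/k)^{k/2}$. So there is $c_1\le1$ with $\PP(\|x_1\|^2\le c_1)\le1/4$.

For $a\ge c_1$ and $\tau>0$, let $S:=\{x\in K:a\le\|x\|^2\le a+\tau\}$ and $H_x:=\{y:\langle x,y-x\rangle\ge0\}$. If $x\in S$ and $y\in S\cap H_x$, then $\|y-x\|^2+2\langle x,y-x\rangle\le\tau$. Thus $S\cap H_x$ lies in a cylinder of radius $\sqrt\tau$ and height $\tau/(2\sqrt{c_1})$, and its probability is at most
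$$
\delta:=\tau\,(C_2\tau/d)^{(d-1)/2}.
$$
We take $\tau:=c_2\sqrt d\,\lambda\le c_2d$ with $c_2\le1$, so that $n\delta=\tau(C_2c_2)^{(d-1)/2}$.

With probability at least $1/2$, we have both $\|x_1\|^2\ge c_1$ and $|\,\|x_1\|^2-d\,|\le2\sqrt{C_1d}$. Hence some choice of $a$ gives $w\ge\frac12(1+4\sqrt{C_1d}/\tau)^{-1}$. The choice $a=d-\tau/2$ gives $w\ge1-4C_1d/\tau^2$. We use the better of these two shells. Then
$$
n\delta/w\le2\left(\tau+4\sqrt{C_1d}\right)(C_2c_2)^{(d-1)/2}\le(6d)^{-2}
$$
for all $d\ge2$, if $c_2$ is small enough. Lemma \ref{shell} gives the lower bound $w(1-1/(2d))$. Since $\lambda^2\le d$, the theorem follows.
\proofbox

\noindent{\bf Remark } For the unit ball, the shell $1-\tau\le\|x\|^2\le1$ with $\tau=n^{-2/d}/2$ has $n\delta\le2^{-d/2}$ and $w=1-(1-\tau)^{d/2}$. Hence $\E M_n/n\to1$ as long as $n^{2/d}=o(d)$. So the threshold does depend on the body.

\bigskip

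We turn to Theorem \ref{main}. If $\lambda\to\infty$, it follows from Theorem \ref{allbodies}. Passing to subsequences, we may therefore assume from now on that $\lambda$ is bounded. Then
\begin{equation}\label{regime}
\frac{\log n}d\to\infty,\qquad\Theta(c_K\lambda)\ge e^{-o(d)},\qquad n^{-\frac2{d+1}}\sim n^{-\frac2d}\sim n^{-\frac2{d-1}} .
\end{equation}

\begin{lemma}\label{lower}
For $K=T^d$ and $K=W^d$, both $p_n(K)^{1/n}$ and $\E M_n(K)/n$ are at least $(1-o(1))\Theta(c_K\lambda)$.
\end{lemma}

\proof Fix $\eps\in(0,1)$, and let $\phi(s)$ be $\phi_*(s)+\eps s^2$ minus its mean. Then $\sigma:=\|\phi\|_2\le\kappa+5\eps$, and $k:=\int\log\phi''\,d\nu$ is finite and at least $2\log\kappa$. With $\phi'$ the right derivative, put
$$
D_1(r,s):=\phi(r)-\phi(s)-\phi'(s)(r-s)\ge\eps(r-s)^2,\qquad
z_t(s):=\log\left(\frac1{\sqrt{2\pi t}}\int_Ie^{-D_1(r,s)/t}\,dr\right).
$$
The functions $z_t$ are bounded above by $-\frac12\log(2\eps)$. By dominated convergence, they tend to $-\frac12\log\phi''$ almost everywhere as $t\to0$. So for a suitable $M$ and all small $t$, the bounded function $\max\{z_t,-M\}$ has mean at most $\eps-k/2$. We choose
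$$
t:=\frac{e^{2\beta+k-8\eps}}{2\pi e}\,n^{-2/d},\qquad\tau:=\frac{dt}2 .
$$
Call $y\in I^N$ good if its coordinates are not all equal, if $\sum_{i\le d}z_t(y_i)\le d(2\eps-k/2)$, and, in the case of the simplex, if $\sum_iy_i\ge de^{-\eps}$. By Chebyshev's inequality, the good points have measure $1-o(1)$.

Let $S$ be the set of good points with $a\le\sum_{i\le N}\phi(y_i)\le a+\tau$. We claim that $a$ can be chosen so that
\begin{equation}\label{shellmass}
\mu(S)\ge(1-o(1))\,\Theta\left(\frac\tau{2\sigma\sqrt N}\right).
\end{equation}
If $\tau/\sqrt N$ is bounded away from zero, take $a=-\tau/2$ and apply the central limit theorem. If $\tau/\sqrt N\to0$, fix a small $\alpha>0$. The good points with $|\sum_i\phi(y_i)|\le\alpha\sigma\sqrt N$ have measure $\Theta(\alpha)-o(1)$, and they are covered by $(1+o(1))2\alpha\sigma\sqrt N/\tau$ sets of the form $S$. Taking the largest of these sets and letting $\alpha\to0$, we obtain \eqref{shellmass}. By \eqref{regime},
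$$
\frac\tau{2\sigma\sqrt N}\ge(1-o(1))\,\frac{\kappa\,e^{-8\eps}}{\kappa+5\eps}\,c_K\lambda .
$$

For $x\in S$ with coordinates $x_i$, let $H_x:=\{y:\sum_i\phi'(x_i)(y_i-x_i)\ge0\}$. Every $y\in S\cap H_x$ satisfies $\sum_{i\le d}D_1(y_i,x_i)\le\tau$. Hence the projection of $S\cap H_x$ to the first $d$ coordinates has volume at most
\begin{equation}\label{capvol}
e^{\tau/t}(2\pi t)^{d/2}\exp\sum_{i\le d}z_t(x_i)\le\frac{e^{(\beta-2\eps)d}}n .
\end{equation}
For the cube, Lemma \ref{shell} thus applies with $n\delta=e^{-2\eps d}$.

For the simplex, the conditional law of $\mu$ given $\sum_iy_i=r$ is uniform on $rT^d$. By Fubini's theorem, there is $r\ge de^{-\eps}$ for which $S$ has conditional probability at least $\mu(S)$. In the first $d$ coordinates, the uniform law on $rT^d$ has density $d!/r^d\le e\sqrt d\,e^{(\eps-1)d}$. By \eqref{capvol}, Lemma \ref{shell} applies to $rT^d$ with $n\delta=e\sqrt d\,e^{-\eps d}$.

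In both cases, $n\delta/w\to0$ by \eqref{regime}. Letting $\eps\to0$ completes the proof.
\proofbox

For the upper bounds we show that a small subset of any set in convex position confines the remaining points to a set which is essentially a wet part. This is a geometric form of the container method of Kleitman and Winston \cite{KW}, and the containers are built from Werner's illumination bodies \cite{Wer}. For subsets of $K$, wet parts are taken with respect to $\PP_K$. For $\delta>0$ and a finite set $F\subset K$ which affinely spans $\R^d$, let
$$
L(F):=\{x\in K:\ V([F\cup\{x\}])\le e^\delta\,V([F])\}.
$$

\begin{lemma}\label{container}
Let $K$ be any convex body, let $\delta,\delta'>0$, and suppose that $s:=(2e\delta)^{1/d}<1$.
\begin{enumerate}
\item[(i)] Every finite set $X\subset K$ which affinely spans $\R^d$ has a spanning subset $F$ with $X\subset L(F)$ and $|F|\le d+1+d\log(d+2)/\delta$.
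\item[(ii)] For every $F$, the set $L(F)$ is convex, and
$$
\PP_K(L(F)\setminus[F])\le\PP_K(\wet(L(F),\delta'))+\frac{2d(d+1)}{(1-s)^d}\cdot\frac\delta{\delta'} .
$$
\end{enumerate}
\end{lemma}

\proof (i) Choose $F\subset X$ maximizing $\log V([F])-\delta|F|$. Then $X\subset L(F)$. If $\Delta$ is a simplex of largest volume with vertices in $X$, then all barycentric coordinates of the points of $X$ with respect to $\Delta$ are at least $-1$. Hence $V([X])\le(d+2)^dV(\Delta)$. Comparing $F$ with the vertex set of $\Delta$ gives the bound for $|F|$.

(ii) Let $V(K)=1$, $L:=L(F)$ and $P:=[F]$, and let the origin be the centroid of $P$. Write the facet inequalities of $P$ as $\langle a_j,x\rangle\le1$, and let $v_j$ be the volume of the pyramid over the $j$th facet with apex $o$. Then
\begin{equation}\label{added}
V([P\cup\{x\}])-V(P)=\sum_jv_j\,(\langle a_j,x\rangle-1)_+ .
\end{equation}
Thus $L$ is convex, and on $L$ the sum in \eqref{added} is at most $2\delta V(P)$.

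Suppose that $x\in L$ and $\langle a_j,x\rangle=1/(1-r)$ with $r\in(0,1)$. The set of points $(1-r)x+ry$, with $y\in P$ and $\langle a_j,y\rangle>0$, lies in $[P\cup\{x\}]\setminus P$. By (F1), its volume is at least $r^dV(P)/e$. Hence $r\le s$. So $h_j:=\max_{x\in L}\langle a_j,x\rangle-1$ satisfies $1+h_j\le1/(1-s)$.

Let $C_j:=\{x\in L:\langle a_j,x\rangle\ge1\}$. Each point of $L\setminus P$ lies in the cone over some facet $j$, and then it lies in $C_j$. If $V(C_j)\le\delta'$, the point belongs to $\wet(L,\delta')$. Let $\mathcal J$ be the set of the other indices. The part of $L\setminus P$ in the cone over the $j$th facet has volume at most
$$
v_j\left((1+h_j)^d-1\right)\le d\,(1-s)^{-d}\,v_jh_j .
$$
The centroid of a convex body is at least the fraction $1/(d+1)$ of the width away from each supporting hyperplane. Hence, for $j\in\mathcal J$, the integral of $\langle a_j,x\rangle-1$ over $C_j$ is at least $\delta'h_j/(d+1)$. Integrating \eqref{added} over $L$, we obtain $\sum_{j\in\mathcal J}v_jh_j\le2(d+1)\delta/\delta'$, and (ii) follows.
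\proofbox

\noindent{\it Proof of Theorem \ref{main}: } Fix $\eps\in(0,1)$, and apply Lemma \ref{container} with $\delta:=e^{\eps d}/n$ and $\delta':=e^{2\eps d}/n$. By \eqref{regime}, $s\to0$, and the last term in Lemma \ref{container}(ii) is $e^{-\eps d+o(d)}=o(\Theta(c_K\lambda))$.

In the case of the simplex, the cone over a halfspace of the affine hull of $T^d$ is a halfspace of $\R^N$. So for both bodies, $\PP_K(\wet(L,\delta'))\le\mu(\wet(\widehat L,\delta'))$. Theorem \ref{wet}(i) now shows that, for large $d$ and all $F$,
\begin{equation}\label{theta}
\PP_K(L(F)\setminus[F])\le\vartheta:=\min\{1,\,e^{5\eps}\,\Theta(c_K\lambda)\}.
\end{equation}
Let $m$ be the bound for $|F|$ in Lemma \ref{container}(i). For large $d$ we have $m\le ne^{-2\eps d/3}$. Hence there are at most $\exp(ne^{-\eps d/2})$ index sets of size at most $m$.

Almost surely, any $d+1$ sample points affinely span $\R^d$. If $X$ is a subset of the sample in convex position with $|X|>d$, and $F\subset X$ is as in Lemma \ref{container}(i), then $X\setminus F\subset L(F)\setminus[F]$. For each index set, we condition on the corresponding points $F$. The other points fall into $L(F)\setminus[F]$ independently, each with probability at most $\vartheta$. The union bound, combined in the second case with Chernoff's inequality, gives
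\begin{align}
p_n(K)&\le\exp(ne^{-\eps d/2})\,\vartheta^{\,n-m},\label{union1}\\
\PP\big(M_n(K)>m+(1+\eps)\vartheta n\big)&\le\exp\big(ne^{-\eps d/2}-\eps^2\vartheta n/3\big).\label{union2}
\end{align}
Since $\vartheta\ge e^{-o(d)}$, we have $\vartheta^{-m/n}\to1$ and $m=o(\vartheta n)$, and the right-hand side of \eqref{union2} is $o(\vartheta)$. As $\eps$ is arbitrary, we conclude that $p_n^{1/n}\le(1+o(1))\Theta(c_K\lambda)$, and that $Y:=M_n/(n\Theta(c_K\lambda))$ satisfies $\E(Y-1)_+\to0$. Lemma \ref{lower} supplies the opposite bound for $p_n^{1/n}$, and it shows that $\E Y\ge1-o(1)$. Hence $\E|Y-1|\to0$.
\proofbox

\noindent{\it Proof of Theorem \ref{shape}: } Fix $\alpha\in(0,1/2)$, and choose $\eps$ so small that $(1+\eps)e^{5\eps}(1-\alpha^2)<1$. Let $X$ be a set in convex position with $P=[X]$, and let $F\subset X$ be as in the preceding proof. Then $[F]\subset P\subset L(F)$, and $\vartheta\to0$ in \eqref{theta}. So for large $d$, the inequality $\mu(\widehat P\triangle O_N)\ge2\alpha$ implies $\mu(\widehat{L(F)}\triangle O_N)\ge\alpha$. For such sets $F$, Theorem \ref{wet}(ii) gives \eqref{theta} with
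$$
\vartheta':=e^{5\eps}(1-\alpha^2)\,\Theta(c_K\lambda)
$$
in place of $\vartheta$. We repeat the union bounds \eqref{union1} and \eqref{union2} for these $F$ only.

The first bound shows that the probability of convex position together with $\mu(\widehat P\triangle O_N)\ge2\alpha$ is at most $((1+o(1))\vartheta')^n$. By Theorem \ref{main}, this is $o(p_n(K))$. The second bound shows that, with probability tending to $1$, every subset in convex position with $\mu(\widehat P\triangle O_N)\ge2\alpha$ has at most $m+(1+\eps)\vartheta'n$ points. By Theorem \ref{main} again, this is less than $M_n(K)$ with probability tending to $1$.
\proofbox

\noindent{\it Proof of Corollary \ref{threshold}: } If $n^{4/d}/d\to0$, then $\lambda\to\infty$, and Theorem \ref{allbodies} applies. Intersecting a largest subset in convex position with a random subsample shows that $\E M_n/n$ is nonincreasing in $n$. If $n^{4/d}/d\to\infty$, we may therefore compare with the sample size $\lfloor(\gamma d)^{d/4}\rfloor$. This gives $\limsup\E M_n/n\le\Theta(c_K/\sqrt\gamma)$ for every $\gamma>0$, which proves (i).

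By Theorem \ref{main}, $p_n(T^d)^{1/n}\le C\min\{1,\lambda\}$ for $n\le\exp(d^{4/3})$ and all large $d$. Only finitely many pairs $(n,d)$ remain, and they are covered by enlarging $C$. Now (ii) follows from Theorem \ref{allbodies}.
\proofbox

\section{A duality in one variable}\label{sec6}

It remains to prove Proposition \ref{duality} and the estimates \eqref{numbers}. For a convex function $\phi$ on $I$, let $d\phi'$ be its distributional second derivative. This is a nonnegative measure whose absolutely continuous part has density $\phi''$.

\begin{lemma}\label{weak}
If $\phi\in L^2(\nu)$ is convex and $u\in\mathcal U$, then
$$
\|g_u\|_2\sqrt{\Var_\nu\phi}\ \ge\ \int\phi\,g_u\,d\nu=\int u\varrho\,d\phi'\ \ge\ \exp\left(\int\log u\,d\nu+\int\log\phi''\,d\nu\right).
$$
\end{lemma}

\proof Choose smooth, compactly supported functions $\zeta_j\uparrow1$ which pass from $0$ to $1$ on the scale $2^{-j}$ at distance about $2^{-j}$ from each finite endpoint, and on the scale $1$ near infinity. The functions $g_{\zeta_ju}$ are uniformly bounded and converge pointwise to $g_u$. The equality in the lemma holds for $\zeta_ju$ by definition, and it follows for $u$ by dominated and monotone convergence. The first inequality is the Cauchy--Schwarz inequality, because $\int g_u\,d\nu=0$. For the last one, drop the singular part of $d\phi'$ and apply Jensen's inequality.
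\proofbox

\noindent{\it Proof of Proposition \ref{duality}: } The set $\mathcal G:=\{g_u:u\in\mathcal U,\ \int\log u\,d\nu\ge0\}$ is convex. Let $\phi_*$ be the element of least norm in its closure in $L^2(\nu)$, and put $\kappa':=\|\phi_*\|_2$. Then $\int\phi_*\,d\nu=0$. By scaling, there is a minimizing sequence $g_{u_j}$ with $\int\log u_j\,d\nu=0$, and it converges to $\phi_*$. Lemma \ref{weak} shows that $\kappa\le\kappa'<\infty$, and the function $\phi(s)=s^2$ shows that $\kappa>0$.

The minimality of $\phi_*$ and scaling give
\begin{equation}\label{proj}
\int\phi_*\,g_u\,d\nu\ge\kappa'^2\exp\int\log u\,d\nu\qquad\text{for all }u\in\mathcal U .
\end{equation}
Let $\zeta\ge0$ be smooth and compactly supported. We apply \eqref{proj} to $u+a\zeta$ and let $a\to\infty$. This yields $\int\phi_*(\zeta\varrho)''\,ds\ge0$. Hence $\phi_*$ agrees almost everywhere with a convex function, with which we identify it.

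Fix $u\in\mathcal U$. By Lemma \ref{weak}, $\mathfrak m:=u\varrho\,d\phi_*'$ is a finite measure. If $\psi$ is smooth and compactly supported, then $ue^\psi\in\mathcal U$, and \eqref{proj} becomes
$$
\log\int e^\psi\,d\mathfrak m-\int\psi\,d\nu\ge2\log\kappa'+\int\log u\,d\nu .
$$
By the Donsker--Varadhan formula \cite{DV}, the infimum of the left-hand side over $\psi$ is minus the relative entropy of $\nu$ with respect to $\mathfrak m$, that is, $\int\log(u\phi_*'')\,d\nu$. Thus $\exp\int\log\phi_*''\,d\nu\ge\kappa'^2$. This shows that $\kappa=\kappa'$ and that $\phi_*$ attains the supremum in \eqref{kappa}.

If $\phi$ is another maximizer with mean zero and $\|\phi\|_2=\kappa$, then $\int\phi\,g_{u_j}\,d\nu\ge\kappa^2$ by Lemma \ref{weak}. In the limit, $\int\phi\,\phi_*\,d\nu\ge\kappa^2$, and hence $\phi=\phi_*$.
\proofbox

\noindent{\bf Remark } Each convex $\phi$ gives a lower bound for $\kappa$, and each $u$ gives the upper bound $\|g_u\|_2\exp(-\int\log u\,d\nu)$. The proof of Lemma \ref{weak} also applies to the two functions $u$ below. For the cube, the choices $\phi(s)=-\sqrt{s(1-s)}$ and $u(s)=s^2(1-s)^2$ give
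$$
44.9<\frac{e^3/4}{\sqrt{1/6-\pi^2/64}}\le\kappa\le\frac{2e^4}{\sqrt5}<48.9 .
$$
For the simplex, take $\phi(s)=\sqrt\pi\,s/4-\sqrt s$ and $u(s)=s^2e^{-s/3}$, for which $\|g_u\|_2^2=1.23264$. With Euler's constant $\gamma_E$, we get
$$
4.39<\frac{e^{3\gamma_E/2}/4}{\sqrt{1-5\pi/16}}\le\kappa\le\sqrt{1.23264}\;e^{2\gamma_E+1/3}<4.92 .
$$
These bounds imply \eqref{numbers}. In particular, $c_T<c_W$, in agreement with the expected minimality of the simplex.

\begin{thebibliography}{99}
\small
\bibitem{Bar99} I. B\'ar\'any, Sylvester's question: the probability that $n$ points are in convex position. Ann. Probab. 27 (1999), 2020--2034.
\bibitem{Bar01} I. B\'ar\'any, A note on Sylvester's four-point problem. Studia Sci. Math. Hungar. 38 (2001), 73--77.
\bibitem{Bar02} I. B\'ar\'any, Random points, convex bodies, lattices. Proceedings of the ICM 2002; arXiv:math/0304462.
\bibitem{BF} I. B\'ar\'any, Z. F\"uredi, On the shape of the convex hull of random points. Probab. Theory Related Fields 77 (1988), 231--240.
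\bibitem{BL} I. B\'ar\'any, D. G. Larman, Convex bodies, economic cap coverings, random polytopes. Mathematika 35 (1988), 274--291.
\bibitem{BFH} K. J. B\"or\"oczky, F. Fodor, D. Hug, The mean width of random polytopes circumscribed around a convex body. J. London Math. Soc. 81 (2010), 499--523.
\bibitem{BrL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. J. Funct. Anal. 22 (1976), 366--389.
\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, Geometry of Isotropic Convex Bodies. Amer. Math. Soc., 2014.
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I. Comm. Pure Appl. Math. 28 (1975), 1--47.
\bibitem{DFM} M. E. Dyer, Z. F\"uredi, C. McDiarmid, Volumes spanned by random points in the hypercube. Random Structures Algorithms 3 (1992), 91--106.
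\bibitem{Eld} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme. Geom. Funct. Anal. 23 (2013), 532--569.
\bibitem{Elk} M. Elkin, An improved construction of progression-free sets. Israel J. Math. 184 (2011), 93--128.
\bibitem{FMW} M. Fradelizi, M. Madiman, L. Wang, Optimal concentration of information content for log-concave densities. arXiv:1508.04093.
\bibitem{FPT} A. Frieze, W. Pegden, T. Tkocz, Random volumes in $d$-dimensional polytopes. Discrete Analysis (2020); arXiv:2002.11693.
\bibitem{GHSW} O. Giladi, H. Huang, C. Sch\"utt, E. M. Werner, Constrained convex bodies with extremal affine surface areas. arXiv:1908.07897.
\bibitem{GT} A. N. Gorban, I. Y. Tyukin, Stochastic separation theorems. Neural Networks 94 (2017), 255--259.
\bibitem{IK} M. Irlbeck, Z. Kabluchko, Ellipsoids maximize the probability of convex position. arXiv:2612.50847.
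\bibitem{KL1} B. Klartag, J. Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound. Geom. Funct. Anal. 35 (2025).
\bibitem{KL2} B. Klartag, J. Lehec, Thin-shell bounds via parallel coupling. arXiv:2507.15495.
\bibitem{KW} D. J. Kleitman, K. J. Winston, On the number of graphs without 4-cycles. Discrete Math. 41 (1982), 167--172.
\bibitem{Naz} F. Nazarov, On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. Lecture Notes in Math. 1807, Springer, 2003, 169--187.
\bibitem{Sch} C. Sch\"utt, Random polytopes and affine surface area. Math. Nachr. 170 (1994), 227--249.
\bibitem{Val} P. Valtr, The probability that $n$ random points in a triangle are in convex position. Combinatorica 16 (1996), 567--573.
\bibitem{Wer} E. Werner, Illumination bodies and affine surface area. Studia Math. 110 (1994), 257--269.
\end{thebibliography}

\end{document}
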